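\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\LG}{{}^{L}G}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RPhi}{\mathsf{R}\Phi}
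\newcommand{\RPsi}{\mathsf{R}\Psi}
\DeclareMathOperator{\Evs}{\mathsf{Evs}}
\DeclareMathOperator{\NEvs}{\mathsf{NEvs}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\title[Generic representations in ABV-packets]{Generic representations in ABV-packets for $p$-adic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why should a pole of the adjoint $L$-function at $s=1$ keep generic representations out of an ABV-packet?
Assuming the local Langlands correspondence and the conjecture of Gross--Prasad and Rallis, Cunningham, Dijols, Fiori and Zhang proved that the ABV-packet of a parameter $\phi$ has a generic member exactly when $L(s,\phi,\Ad)$ is regular at $s=1$.
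We prove this directly from the definition of the packet.
The function whose vanishing cycles define the packet is smooth when there is a pole and identically zero when there is none, while the sheaf of a generic representation is constant.
The proof needs no structure theorem for the microlocal functors and no comparison of the packets attached to different Whittaker data.
\end{abstract}

\maketitle

\section{Introduction}

Shahidi's \emph{enhanced genericity conjecture} (see \cite{HLL}) makes the following prediction for a quasi-split classical group.
\begin{quotation}
\emph{The $A$-packets with a generic member are precisely the tempered ones.}
\end{quotation}
It extends his earlier conjecture that tempered $L$-packets have generic members \cite[Conjecture 9.4]{Sha}.
For arbitrary $L$-packets, Gross--Prasad and Rallis proposed that the existence of a generic member is governed by the regularity of the adjoint $L$-function at $s=1$ \cite[Conjecture 2.6]{GP}.

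Following \cite{ABV} and \cite{Vog}, the memoir \cite{CFMMX} uses vanishing cycles to attach an ABV-packet $\Pi^\ABV_\phi(G)$ to every Langlands parameter $\phi$ of a $p$-adic group.
Vogan's conjecture says that this is the $A$-packet of $\psi$ when $\phi$ comes from an Arthur parameter $\psi$.
Cunningham, Dijols, Fiori and Zhang were thus led to the following statement, which we consider over $p$-adic fields.

\begin{conjecture}[{\cite[Conjecture 1.1]{CDFZ1}}]\label{conj:abv}
For $G$ quasi-split, the Langlands parameters $\phi$ such that $\Pi^\ABV_\phi(G)$ has a generic member are those for which $L(s,\phi,\Ad)$ has no pole at $s=1$.
\end{conjecture}

\subsection{Main results}

Throughout, $G$ is a quasi-split connected reductive group over a $p$-adic field $F$.
We give a short proof of the main theorem of \cite{CDFZ1}.

\begin{theorem}[{\cite[Theorems 1.4 and 5.4]{CDFZ1}}]\label{thm:main}
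Assume the local Langlands correspondence for $G$, as in Section~\ref{sec:LLC}, and the conjecture of Gross--Prasad and Rallis for $G$ (Conjecture~\ref{conj:GP}).
For every Langlands parameter $\phi$ and every Whittaker datum $\fw$, the following are equivalent:
\begin{enumerate}
\item[(a)] the packet $\Pi^\ABV_{\phi,\fw}(G)$ contains a generic representation;
\item[(b)] $L(s,\phi,\Ad)$ is regular at $s=1$;
\item[(c)] $\phi$ is open.
\end{enumerate}
\end{theorem}

In (a), the representation may be generic for any Whittaker datum, not necessarily the datum $\fw$ that normalizes the correspondence.
The Kazhdan--Lusztig hypothesis, which is listed in \cite[Theorem 1.4]{CDFZ1} but not in \cite[Theorem 5.4]{CDFZ1}, is not assumed.

Here is the idea.
The packet of $\phi$ is defined by the vanishing cycles of the pairing
\[
f\colon V\times C^*\to \mathbb{A}^1,
\]
where $V$ is a vector space and $C^*$ is an orbit in its dual.
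The covectors from which $C^*$ is built are the Frobenius eigenvectors that produce the pole of $L(s,\phi,\Ad)$ at $s=1$.
If there is a pole, then $0\notin C^*$ and $f$ is smooth.
If there is none, then $C^*=\{0\}$ and $f=0$.
So the constant sheaf on $V$ has nonzero vanishing cycles exactly when there is no pole.
Finally, the sheaf of a generic representation is constant once its equivariant structure is forgotten.

Section~\ref{sec:LLC} and Sections~\ref{ssec:moduli}--\ref{ssec:def} contain the hypotheses and definitions.
The proof consists of Lemmas~\ref{lem:cycles} and~\ref{lem:constant}, Proposition~\ref{prop:pole}, and one paragraph in Section~\ref{sec:generic}.
That section also records the consequences for classical groups and for Shahidi's conjecture.

\subsection{Related work}

The plan of attaching to a generic representation a local system on all of $V$, and showing that only the open orbit detects it, is due to \cite{CDFZ1}.
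It is developed further in \cite{CDFZ2} and \cite{BCFZ}.
For real groups, see \cite{AR}.

Several of the observations used below also appear in earlier work.
That a change of Whittaker datum is governed by a character of the centralizer of the infinitesimal parameter is noted in \cite[\S1.6]{CDFZ2}.
Smoothness of the pairing is used to kill vanishing cycles in \cite[\S2.1]{BCFZ}, where it is checked along the regular conormal locus, for any orbit with smooth closure.
The equivalence of (b) and (c) is \cite[Proposition 4.4]{CDFZ1} and is also proved in \cite[Proposition 6.10]{DHKM}.
Our proof of it is the standard computation of a conormal space, as in \cite{Pya} and \cite[\S6]{CFMMX}, and we claim no novelty for it.

The contribution of this note is to show that these elementary observations suffice.
Three parts of the earlier proofs are no longer needed.
\begin{enumerate}
\item
To handle all Whittaker data, they show that intersection complexes and microlocal vanishing cycles commute with twisting, and deduce that ABV-packets do not depend on the datum \cite[\S3.4]{CDFZ1}, \cite[Theorem 2.2]{CDFZ2}.
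We forget the equivariant structure, after which the twist is invisible.
\item
To put a generic representation into the packet of an open parameter, they use the inclusion $\Pi_\phi(G)\subset\Pi^\ABV_\phi(G)$, or the results of \cite[\S7]{CFMMX} behind it.
We need only the vanishing cycles of the zero function.
\item
To exclude it from the other packets, they use characteristic cycles or the geometry of the regular conormal locus.
We use that a nonzero linear form has no critical point.
In particular we need neither the description of that locus nor the fact that Pyasetskii duality is an involution.
\end{enumerate}
Beyond the definitions, the only geometric results quoted are the two textbook facts stated at the start of Section~\ref{ssec:geom}.

\section{Local Langlands correspondence: desiderata}\label{sec:LLC}

Let $q$ be the order of the residue field of $F$, let $I_F\subset W_F$ be the inertia and Weil groups, and fix $\Fr\in W_F$ with $|\Fr|=q^{-1}$.
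Put $d_w=\diag(|w|^{1/2},|w|^{-1/2})$ for $w\in W_F$.
To a Langlands parameter $\phi\colon W_F\times\SL_2(\C)\to\LG$ we attach
\[
\lambda_\phi(w)=\phi(w,d_w),\qquad
x_\phi=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\wh\fg,\qquad
A_\phi=\pi_0(Z_{\wh G}(\phi)).
\]
The homomorphism $\lambda_\phi$ is the \emph{infinitesimal parameter} of $\phi$.

A \emph{Whittaker datum} $\fw$ is a $G(F)$-conjugacy class of pairs $(B,\theta)$, where $B$ is a Borel subgroup over $F$ with unipotent radical $U$ and $\theta$ is a generic character of $U(F)$.
An irreducible representation $\pi$ of $G(F)$ is \emph{$\fw$-generic} if $\Hom_{U(F)}(\pi,\theta)\neq0$.
It is \emph{generic} if it is $\fw$-generic for some $\fw$.

Two Whittaker data $\fw,\fw'$ define a character $\eta_\phi$ of $A_\phi$, for every $\phi$, as follows \cite[\S4]{Kal}.
Let $\wh G_{\mathrm{sc}}$ be the simply connected cover of the adjoint group $\wh G_{\mathrm{ad}}$, and let $\wh Z_{\mathrm{sc}}$ be its finite center.
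The group $\LG$ acts on $\wh G_{\mathrm{sc}}$ by conjugation, written on the upper left.
For $g\in Z_{\wh G}(\phi)$, choose $\tilde g\in\wh G_{\mathrm{sc}}$ with the same image in $\wh G_{\mathrm{ad}}$ as $g$, and form the cocycle
\begin{equation}\label{eq:cocycle}
c_{\phi,g}(w)=\tilde g^{-1}\cdot{}^{\phi(w,1)}\tilde g\ \in\ \wh Z_{\mathrm{sc}}.
\end{equation}
Its class lies in the kernel of $H^1(W_F,\wh Z_{\mathrm{sc}})\to H^1(W_F,Z(\wh G))$.
The pair $(\fw,\fw')$ determines a character of this kernel, independent of $\phi$, and $\eta_\phi(g)$ is its value on the class of $c_{\phi,g}$.
The character $\eta_\phi$ has finite order, so it factors through $A_\phi$.

We assume the following desiderata, taken from \cite[\S2]{CDFZ1}.
The further desideratum listed there, on central characters, is not needed.
\begin{enumerate}
\item[(L1)]
The irreducible representations of the pure inner forms of $G$ are partitioned into finite packets $\Pi^{\mathrm{pure}}_\phi$, indexed by the $\wh G$-conjugacy classes of Langlands parameters.
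The members of $\Pi^{\mathrm{pure}}_\phi$ that belong to the trivial pure inner form make up the $L$-packet $\Pi_\phi(G)$.
\item[(L2)]
Each Whittaker datum $\fw$ gives a bijection $J_\fw\colon\Pi^{\mathrm{pure}}_\phi\to\Irr(A_\phi)$, which sends any $\fw$-generic member to the trivial representation.
\item[(L3)]
For two Whittaker data $\fw,\fw'$ and $\pi\in\Pi^{\mathrm{pure}}_\phi$, we have $J_\fw(\pi)=J_{\fw'}(\pi)\otimes\eta_\phi^{-1}$.
\end{enumerate}

\section{ABV-packets}\label{sec:ABV}

\subsection{Moduli space of Langlands parameters}\label{ssec:moduli}

Fix an infinitesimal parameter $\lambda$, and let $H=Z_{\wh G}(\lambda)$.
Under $\Ad\circ\lambda$, the group $I_F$ acts on $\wh\fg$ through a finite quotient and $\Fr$ acts semisimply.
Let
\[
\fh,\qquad V,\qquad V^*
\]
be the eigenspaces of $\Ad\lambda(\Fr)$ in $\wh\fg^{I_F}$ for the eigenvalues $1$, $q^{-1}$, $q$, respectively.
Then $\fh$ is the Lie algebra of $H$, and $V$ is the Vogan variety of $\lambda$.

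The group $W_F$ acts on the center of $\wh\fg$ through a finite quotient.
Hence $V$ and $V^*$ lie in $[\wh\fg,\wh\fg]$, and the Killing form of $[\wh\fg,\wh\fg]$ extends to a nondegenerate $\LG$-invariant symmetric form $(\cdot\,|\,\cdot)$ on $\wh\fg$.
This form stays nondegenerate on $\wh\fg^{I_F}$, where $\Ad\lambda(\Fr)$ is a semisimple isometry.
It therefore gives perfect pairings on $\fh\times\fh$ and on $V\times V^*$.

Let $\phi$ be a parameter with $\lambda_\phi=\lambda$.
Then $x_\phi\in V$.
We write $C_\phi$ for its $H$-orbit, and call $\phi$ \emph{open} if $C_\phi$ is open in $V$.
Put
\[
K_\phi=\{y\in V^* : [x_\phi,y]=0\}.
\]
The conormal variety of $C=C_\phi$ is $\Lambda_C=\{(x,y)\in C\times V^* : [x,y]=0\}$, and its image in $V^*$ is $H\cdot K_\phi$.
The \emph{dual orbit} $C^*$ is the $H$-orbit in $V^*$ with
\begin{equation}\label{eq:dual}
\overline{C^*}=\overline{H\cdot K_\phi}.
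\end{equation}
(One often defines $C^*$ by asking that the conormal varieties of $C$ and $C^*$ have the same closure in $V\times V^*$. Projecting to $V^*$ gives \eqref{eq:dual}.)

\subsection{Definition of the packets}\label{ssec:def}

We follow \cite[\S\S4, 7, 8]{CFMMX}.
Sheaves have coefficients in $\overline{\mathbb{Q}}_\ell\cong\C$, and $\one_X$ is the constant sheaf on $X$.

Let $\Pi_\lambda(G)$ be the union of the packets $\Pi_\phi(G)$ with $\lambda_\phi=\lambda$.
The inclusion $Z_{\wh G}(\phi)\subset Z_H(x_\phi)$ is an isomorphism on component groups.
So each $\rho\in\Irr(A_\phi)$ determines an $H$-equivariant local system $\cL_\rho$ on $C_\phi$, whose stalk at $x_\phi$ is $\rho$.
Given a Whittaker datum $\fw$, the sheaf of $\pi\in\Pi_\phi(G)$ is the perverse sheaf
\[
\cP_\fw(\pi)=\IC(C_\phi,\cL_{J_\fw(\pi)})
\]
on $V$.

For a morphism $f\colon X\to\mathbb{A}^1$ and a complex $\mathcal{G}$ on $X$, the vanishing cycles complex $\RPhi_f\mathcal{G}$ is the cone of the map $\mathcal{G}|_{f^{-1}(0)}\to\RPsi_f\mathcal{G}$ to the nearby cycles.
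For an orbit $C\subset V$, take
\[
f_C\colon V\times C^*\to\mathbb{A}^1,\qquad f_C(v,y)=(v\,|\,y).
\]
Up to a shift depending only on $C$, the functors of \cite[\S7]{CFMMX} are
\begin{align*}
\Evs_C\cF&=\RPhi_{f_C}(\cF\boxtimes\one_{C^*})\big|_{\Lambda_C^{\mathrm{gen}}},\\
\NEvs_C\cF&=\bigl(\Evs_C\IC(C,\one_C)\bigr)^\vee\otimes\Evs_C\cF,
\end{align*}
for $H$-equivariant perverse sheaves $\cF$ on $V$.
Here $\Lambda_C^{\mathrm{gen}}$ is a certain nonempty $H$-stable subset of $\Lambda_C\cap(C\times C^*)$ on which $f_C$ vanishes. Nothing more about it will matter.
The \emph{ABV-packet} of $\phi$ is
\[
\Pi^\ABV_{\phi,\fw}(G)=\{\pi\in\Pi_\lambda(G) : \NEvs_{C_\phi}\cP_\fw(\pi)\neq0\}.
\]
By these formulas, whether $\NEvs_C\cF$ vanishes depends only on the complex underlying $\cF$, and not on its equivariant structure.
We call $\cF$ \emph{constant} if this complex is isomorphic to $\one_V[\dim V]$.

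\subsection{Two geometric lemmas}\label{ssec:geom}

We use the following standard facts.
\begin{enumerate}
\item[(F1)]
If $f\colon X\to\mathbb{A}^1$ is smooth, then $\RPhi_f\one_X=0$ \cite[2.1.5]{Del}.
\item[(F2)]
If $X$ is smooth and irreducible and $X_0\subset X$ is open and dense, then $\IC(X_0,\one_{X_0})=\one_X[\dim X]$ \cite[\S4.3]{BBD}.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
Let $\lambda_\phi=\lambda$, and let $\cF$ be a constant equivariant perverse sheaf on $V$.
Then $\NEvs_{C_\phi}\cF\neq0$ if and only if $K_\phi=0$.
\end{lemma}

\begin{proof}
Write $C=C_\phi$.
Suppose that $K_\phi\neq0$.
By \eqref{eq:dual}, the orbit $C^*$ is not $\{0\}$, so it does not contain $0$.
At any point $(v,y)$ of the smooth variety $V\times C^*$, the derivative of $f_C$ along $V$ is the nonzero linear form $(\cdot\,|\,y)$.
Thus $f_C$ is smooth, and $\NEvs_C\cF=0$ by (F1).

Suppose that $K_\phi=0$.
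Then $C^*=\{0\}$, $\Lambda_C^{\mathrm{gen}}=C\times\{0\}$ and $f_C=0$.
The nearby fibers of $f_C$ are empty, so $\RPsi_{f_C}=0$, and $\Evs_C$ is restriction to $C$ up to a shift.
Both $\cF$ and $\IC(C,\one_C)$ restrict to shifts of $\one_C$.
Hence $\NEvs_C\cF$ has rank one.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $\phi$ be open with $\lambda_\phi=\lambda$, and let $\pi\in\Pi_\phi(G)$ be generic.
Then $\cP_\fw(\pi)$ is constant for every Whittaker datum $\fw$.
\end{lemma}

\begin{proof}
Say $\pi$ is $\fw'$-generic.
By (L2) and (L3), $J_\fw(\pi)=\eta_\phi^{-1}$.
View $\lambda$ as a Langlands parameter that is trivial on $\SL_2(\C)$.
Its centralizer is $H$, so the pair $(\fw,\fw')$ also gives a character $\eta_\lambda$ of $H/H^\circ$.

Let $g\in Z_{\wh G}(\phi)\subset H$.
The continuous map $a\mapsto\tilde g^{-1}\cdot{}^{\phi(1,a)}\tilde g$ takes the connected group $\SL_2(\C)$ into the finite group $\wh Z_{\mathrm{sc}}$, so it is identically $1$.
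Since $\lambda(w)=\phi(w,1)\phi(1,d_w)$, formula \eqref{eq:cocycle} gives $c_{\lambda,g}=c_{\phi,g}$.
Thus $\eta_\phi$ is the restriction of $\eta_\lambda$.

It follows that $\cL_{J_\fw(\pi)}$ is the constant sheaf on $C_\phi$ with $H$ acting through $\eta_\lambda^{-1}$, because the two have the same stalk at $x_\phi$ as representations of $A_\phi$.
Now forget the action of $H$ and apply (F2) to the dense open subset $C_\phi$ of $V$.
\end{proof}

\section{A geometric characterization of generic $L$-packets}\label{sec:L}

The adjoint $L$-function of a parameter $\phi$ with $\lambda_\phi=\lambda$ is
\[
L(s,\phi,\Ad)=\det\bigl(1-q^{-s}\Ad\lambda(\Fr)\ \big|\ \wh\fg^{I_F}\cap\ker\ad x_\phi\bigr)^{-1}.
\]

\begin{proposition}\label{prop:pole}
The order of the pole of $L(s,\phi,\Ad)$ at $s=1$ equals $\dim K_\phi$, and $\dim K_\phi=\codim_V C_\phi$.
In particular,
\[
L(s,\phi,\Ad)\text{ is regular at }s=1\iff K_\phi=0\iff\phi\text{ is open}.
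\]
\end{proposition}

\begin{proof}
The order of the pole is the multiplicity of $q$ as an eigenvalue of the semisimple operator $\Ad\lambda(\Fr)$ on $\wh\fg^{I_F}\cap\ker\ad x_\phi$.
That eigenspace is $K_\phi$ by definition.

For $h\in\fh$ and $y\in V^*$ we have $[x_\phi,y]\in\fh$ and
\[
([h,x_\phi]\,|\,y)=(h\,|\,[x_\phi,y]).
\]
Since the pairing on $\fh$ is perfect, $K_\phi$ is the annihilator in $V^*$ of $[\fh,x_\phi]$, which is the tangent space to $C_\phi$ at $x_\phi$.
Hence $\dim K_\phi=\codim_V C_\phi$.
Finally, an orbit is locally closed, so it is open exactly when its codimension is $0$.
\end{proof}

The second hypothesis of Theorem~\ref{thm:main} is the following.

\begin{conjecture}[Gross--Prasad and Rallis, {\cite[Conjecture 2.6]{GP}}]\label{conj:GP}
The $L$-packet $\Pi_\phi(G)$ has a generic member precisely when $L(s,\phi,\Ad)$ has no pole at $s=1$.
\end{conjecture}

By Proposition~\ref{prop:pole}, it says that the $L$-packets with a generic member are those of the open parameters.

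\section{Generic ABV-packets}\label{sec:generic}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\lambda_\phi$.
By Proposition~\ref{prop:pole}, each of (b) and (c) is equivalent to $K_\phi=0$.
Let $\pi$ be any generic representation in $\Pi_\lambda(G)$.
Its parameter is open by Conjecture~\ref{conj:GP} and Proposition~\ref{prop:pole}, so $\cP_\fw(\pi)$ is constant by Lemma~\ref{lem:constant}.
Lemma~\ref{lem:cycles} now gives
\begin{equation}\label{eq:key}
\pi\in\Pi^\ABV_{\phi,\fw}(G)\iff K_\phi=0.
\end{equation}
Thus (a) implies (b).
Conversely, if (b) holds, then Conjecture~\ref{conj:GP} supplies a generic $\pi\in\Pi_\phi(G)\subset\Pi_\lambda(G)$, and \eqref{eq:key} puts it in $\Pi^\ABV_{\phi,\fw}(G)$.
\end{proof}

\begin{remark}
The implication (a)$\Rightarrow$(b) uses only half of Conjecture~\ref{conj:GP}, namely that the parameter of a generic representation has no pole at $s=1$.
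That half is deduced from the Kazhdan--Lusztig hypothesis in \cite[\S4.2]{CDFZ1} and \cite{BCFZ}.
\end{remark}

\subsection{Classical groups and Shahidi's conjecture}

For completeness we deduce the other two statements of \cite[\S1.1]{CDFZ1}.

\begin{corollary}
Conjecture~\ref{conj:abv} holds for general linear groups and quasi-split classical groups, with their Langlands correspondence in the form of Section~\ref{sec:LLC}.
\end{corollary}

\begin{proof}
For these groups Conjecture~\ref{conj:GP} is a theorem of Gan and Ichino \cite[Appendix B]{GI}, so Theorem~\ref{thm:main} applies.
\end{proof}

An Arthur parameter $\psi\colon W_F\times\SL_2(\C)\times\SL_2(\C)\to\LG$ is bounded on $W_F$ and defines the Langlands parameter $\phi_\psi(w,a)=\psi(w,a,d_w)$.
It is \emph{tempered} if it is trivial on the last factor.

\begin{corollary}
If Conjecture~\ref{conj:abv} holds for $G$, then $\Pi^\ABV_{\phi_\psi}(G)$ has a generic member if and only if $\psi$ is tempered.
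Hence Conjecture~\ref{conj:abv} and Vogan's conjecture together imply the enhanced genericity conjecture.
\end{corollary}

\begin{proof}
Write $\phi=\phi_\psi$.
By Proposition~\ref{prop:pole}, we must show that $K_\phi=0$ exactly when $\psi$ is tempered.
If $\psi$ is not tempered, the derivative of $\psi$ on the last factor sends $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ to a nonzero element of $K_\phi$.

Suppose that $\psi$ is tempered.
The space $\ker\ad x_\phi$ is spanned by highest weight vectors for $\SL_2(\C)$, of weights $k\geq0$, and $\phi(1,d_\Fr)$ acts on these by $q^{-k/2}$.
The commuting operator $\Ad\phi(\Fr,1)$ has eigenvalues of absolute value $1$.
So $q$ is not an eigenvalue of $\Ad\lambda_\phi(\Fr)$ on $\ker\ad x_\phi$, and $K_\phi=0$.
\end{proof}

\end{document}
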